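# Rigorous tensor network evaluation and non-integrability of the monomer-dimer model on the honeycomb lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy per site of the honeycomb monomer-dimer model with unit activities has recently been estimated numerically to 15 decimal places. We prove that it equals $0.5817003663795695659625$ with an error below $10^{-22}$. The proof uses an explicit matrix product state of bond dimension 6 and a width-independent gap of the transfer matrix, which makes the error quadratic in the defect of the state. We also prove that the model is non-integrable: for all positive monomer and dimer activities, the row transfer matrix has no nontrivial local conserved quantity.

## 1. Introduction

Counting the arrangements of monomers and dimers on a lattice is a classical problem of statistical mechanics and combinatorics. Without monomers, the planar problem is solved by Pfaffians or free fermions [1, 2]. At positive monomer activity there is no phase transition [3], but no closed form for the free energy of a two-dimensional lattice is known.

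Here we consider the honeycomb lattice. Let $Z$ be the number of monomer-dimer configurations on $N$ sites, and let
$$S=\lim_{N\to\infty}\frac1N\ln Z .$$
The number $\frac23S$ is the residual entropy per spin of the Kagomé Ising antiferromagnet in its critical field (see Ref. [4]).

Nagle [5] expanded $S$ around the Bethe approximation. Abért, Csikvári and Hubai [6] obtained a rigorous estimate from the moments of the matching measure. Tensor network contraction gave 12 decimals in the work of Colbois *et al.* [7] and 15 in that of Li, Liu and Wang [4], in both cases with an empirical error bar. We reduce the latter error bar by seven orders of magnitude and prove it.

Our trial state comes from Baxter's corner transfer matrix method [8], whose honeycomb version appears in Ref. [9]. Chan and Rechnitzer [10] earlier used such states to bound the growth rates of hard squares and related models. For the upper bound we use Temple's inequality [11].

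Reference [4] also discusses non-integrability, observing that the equivalent sixteen-vertex model is not among the solved cases. We prove non-integrability in the sense of the absence of local conserved quantities. Shiraishi [12] and Chiba [13] established this property for quantum spin chains, and Ref. [14] concerns a Yang-Baxter obstruction for hard squares.

Section 2 introduces the transfer matrix and proves the gap. Section 3 evaluates $S$ and compares it with earlier estimates. Non-integrability is proved in Sec. 4, and Sec. 5 summarizes. The norm estimates needed in Sec. 3 are in the Appendix.

## 2. Mapping into a vertex model with a gapped transfer matrix

Take dimer activity 1 and monomer activity $z=(1-2v)/\sqrt v$, where $0<v<\frac12$. The tensor at a site equals $z$ if no incident edge carries a dimer, 1 if exactly one does, and 0 otherwise. On every edge we change to the orthonormal basis proportional to $(1,\sqrt v)$, $(-\sqrt v,1)$. The site tensor becomes $[v(1+v)]^{-1/2}f$, where $f$ is symmetric and
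$$f_{000}=1,\qquad f_{001}=0,\qquad f_{011}=-v,\qquad f_{111}=2v^{3/2}. \tag{1}$$
This is Nagle's expansion [5]. Only subgraphs without vertices of degree one contribute, and apart from the hexagons the nonempty ones have at least 10 edges. On a large torus, therefore,
$$\frac1N\ln Z=-\frac12\ln[v(1+v)]+\frac12v^6+O(v^{10}). \tag{2}$$

The case $z=1$ is $v=\frac14$. Write $f_s$ for the $2\times2$ matrix $(f_{stu})_{t,u}$. A zigzag row of $2L$ sites has the transfer matrix
$$T(t,s)=\operatorname{tr}\prod_{j=1}^L f_{s_j}f_{t_j},$$
and a torus of $M$ rows has $Z_{L,M}=(16/5)^{LM}\operatorname{tr}T^M$.

In the original basis $T$ is nonnegative and primitive, so it has a simple dominant eigenvalue $\Lambda$ with a translation-invariant eigenvector. The transpose of $T$ is $T$ times a translation, so $T$ is symmetric on translation-invariant vectors. For $L\ge10$ we have the following facts.

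(i). $\left|S-\frac12\ln\frac{16}5-\frac1{2L}\ln\Lambda\right|\le4^{-L}$.

(ii). Every other eigenvalue of $T$ has modulus at most $\Lambda/4$.

(iii). $S<\frac12\ln\frac{16}5+3.3\times10^{-4}$.

To prove them, recall that the roots of the matching polynomial of a cubic graph have the form $2\sqrt2\cos\phi$ with $\phi$ real [3]. Since $z^2+8\cos^2\phi=|1+2ve^{2i\phi}|^2/v$, we obtain a convergent expansion of the type introduced in Ref. [3]:
$$\frac1N\ln Z=-\frac12\ln v-\sum_{n\ge1}\frac{(-2v)^n}{n}\langle\cos2n\phi\rangle . \tag{3}$$
The average is over the roots. By Godsil's theorem [15, 6], the $2n$-th moment of the roots is the site average of the number of closed walks of length $2n$ at the root of the tree of self-avoiding walks. Hence $\langle\cos2n\phi\rangle$ depends only on the first $n$ levels of that tree.

A cycle winding around the $M$ rows has length at least $2M$. The tori $(L,M)$ and $(L,kM)$ thus have the same terms with $n<2M$ in Eq. (3). At $v=\frac14$, their free energies per site differ by at most $2\sum_{n\ge2M}2^{-n}/n\le4^{-M}$. The same argument in the other direction gives (i).

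Letting $k\to\infty$ gives $|\ln\operatorname{tr}(T/\Lambda)^M|\le2LM4^{-M}$. So the subdominant eigenvalues satisfy $\sum_i(\Lambda_i/\Lambda)^M=O(M4^{-M})$. The function $\sum_i(1-x\Lambda_i/\Lambda)^{-1}$ then has no pole in $|x|<4$, which proves (ii).

Finally, Eq. (3) bounds the remainder in Eq. (2) at $v=\frac14$ by $\sum_{n\ge10}(2^{-n}+4^{-n})/n<2\times10^{-4}$. This proves (iii).

## 3. Tensor network evaluation

### 3.1 Tensor network construction

We use two symmetric $6\times6$ matrices $K^0,K^1$, a matrix $C=\operatorname{diag}(c_0,\dots,c_5)$, and the numbers
$$\kappa=1.00025198036116,\qquad \nu=1.00025400653962 .$$
They are chosen to make the residuals of the corner transfer matrix equations small:
$$\alpha^s=\sum_{t,u}f_{stu}K^tCK^u-\kappa\,CK^sC,\qquad \beta_j=\sum_s(K^sC^2K^s)_{jj}-\nu c_j^4 . \tag{4}$$
Tables 1 and 2 define $C$ and $K^s$ as exact terminating decimals. They were found by successive correction by hand, but the proof does not depend on how they were found. Each listed residual follows by substitution in Eq. (4).

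**Table 1.** The corner matrix and the rounded residuals $\beta_j$.

| $j$ | $c_j$ | $10^{15}\beta_j$ |
|---|---|---|
| 0 | 1 | 0.02766110 |
| 1 | −0.25197432079512 | 1.3027497 |
| 2 | −0.0165409748484 | −0.00676 |
| 3 | 0.0095273090303 | −0.0359 |
| 4 | −0.0010615231 | −0.0023 |
| 5 | 0.0003004051 | 0.0009 |

**Table 2.** The matrices $K^s$ and the rounded residuals $\alpha^s$. The notation $x[n]$ means $x\times10^{-n}$.

| $ij$ | $K^0_{ij}$ | $K^1_{ij}$ | $10^{15}\alpha^0_{ij}$ | $10^{15}\alpha^1_{ij}$ |
|---|---|---|---|---|
| 00 | 1 | −1.6822389402[4] | −1.369219065 | 0.17049 |
| 01 | −4.9852589575[5] | 6.324727762654[2] | 0.1529 | −0.3121899 |
| 11 | −1.66184531538[2] | 1.50510860457[2] | 3.823932 | 1.446414 |
| 02 | 8.0969994276[7] | −1.46648162492[5] | 0.009 | 0.007 |
| 12 | −1.062723604[3] | −2.0308858707[4] | 0.000 | −0.016 |
| 22 | −1.10362584[3] | 8.693032[5] | −0.99 | −1.89 |
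| 03 | 1.41833826346[6] | 6.44285469228[6] | −0.005 | 0.000 |
| 13 | 6.658267605[5] | −3.5288155[4] | 0.029 | 0.007 |
| 23 | −1.2625795[4] | −1.19252[4] | −0.68 | −1.01 |
| 33 | 7.1925[5] | −1.174096[4] | 3.24 | −2.49 |
| 04 | −6.514846153[10] | 1.694553746[9] | −0.00002 | −0.00003 |
| 14 | 2.67615424[7] | 1.62521234[7] | −0.0006 | −0.0006 |
| 24 | −6.7309[5] | −1.449203[6] | −0.068 | −0.021 |
| 34 | 1.370019[5] | −3.67167[6] | 0.060 | −0.031 |
| 44 | −6.9484[5] | 9.23[7] | −0.24 | −0.04 |
| 05 | −2.790183856[11] | −1.820419804[10] | 0.00000 | 0.00001 |
| 15 | −4.4065307[9] | 6.9317362[9] | 0.00005 | −0.00007 |
| 25 | 2.124654[7] | −5.378[6] | 0.022 | −0.012 |
| 35 | 1.422711[6] | 2.13816[7] | 0.001 | 0.002 |
| 45 | −1.157[6] | −4.887[6] | 0.04 | 0.23 |
| 55 | 1.59[6] | −1.48[6] | 0.02 | 0.37 |

We identify a pair $(X^0,X^1)$ of $6\times6$ matrices with its $12\times6$ stack $X$. Diagonal $6\times6$ matrices act on each block. Put $\bar K=K/\sqrt\nu$ and $\bar\kappa=\kappa/\sqrt\nu>1$, and define
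$$H=C\bar KC,\qquad \rho=\frac{\alpha}{\kappa\sqrt\nu},\qquad U=HC^{-3},\qquad \eta=U^TU-1 .$$
Thus $\eta_{jj}=\beta_j/(\nu c_j^4)$. We also define the symmetric $12\times12$ matrices
$$\hat C=\frac1{\bar\kappa}\sum_sf_s\otimes\bar K^s,\qquad M^t=\frac1{\bar\kappa}f_t\otimes C^{-1},\qquad R=\hat C-UCU^T .$$
Here $\hat C$ is the enlarged corner and $R$ is its discarded part. Writing $\hat C^{\cdot t}$ for a block column of $\hat C$, the definitions give
$$\hat CU=UC+\rho C^{-2},\qquad RU=\rho C^{-2}-UC\eta,\qquad M^tU=\hat C^{\cdot t}C^{-2}. \tag{5}$$

The trial state and its normalized image are
$$\psi_0(s)=\operatorname{tr}\prod_j\bar K^{s_j}C^{-1},\qquad \psi_1(t)=\bar\kappa^{-2L}(T\psi_0)(t)=\operatorname{tr}\prod_j\hat CM^{t_j}. \tag{6}$$

### 3.2 Rigorous results

Fix $L=1000$, and set $e_1=\operatorname{tr}C^6\eta$ and $e_2=\operatorname{tr}H^T\rho$. The Appendix proves that, for $x,y\in\{0,1\}$,
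$$\frac1L\ln\langle\psi_x|\psi_y\rangle=\frac{e_1+(x+y)(2e_2-e_1)}{\operatorname{tr}C^6}+\epsilon_{xy}, \tag{7}$$
where $|\epsilon_{00}|,|\epsilon_{01}|<2\times10^{-24}$ and $|\epsilon_{11}|<9.4\times10^{-23}$.

Let $\bar T=\bar\kappa^{-2L}T$ have dominant eigenvalue $\bar\Lambda$. Let $m$ and $m^2(1+\omega)$ be the expectations of $\bar T$ and $\bar T^2$ in the normalized state $\psi_0$. With $\Delta=(2e_2-e_1)/\operatorname{tr}C^6$, Eq. (7) gives
$$\left|L^{-1}\ln m-\Delta\right|<4\times10^{-24},\qquad L^{-1}\ln(1+\omega)<10^{-22}.$$

Write $\bar\Lambda=m(1+u)$. The variational principle gives $u\ge0$. Facts (i) and (iii) give $\bar\Lambda<1.94$, so $u<1$. By fact (ii), $(\bar T-\bar\Lambda)(\bar T-\bar\Lambda/4)$ is positive semidefinite on translation-invariant vectors. Its expectation in $\psi_0$ is Temple's inequality,
$$u(3-u)\le4\omega .$$
This gives first $u\le2\omega$, and then $u\le1.34\,\omega$. Using fact (i) again,
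$$-3\times10^{-24}<S-\frac12\left(\ln\frac{16}5+\ln\frac{\kappa^2}{\nu}+\Delta\right)<7\times10^{-23}. \tag{8}$$

It remains to insert the numbers. With rounding errors below $2\times10^{-23}$,
$$\kappa\nu e_2=\sum_{s,i,j}c_ic_jK^s_{ij}\alpha^s_{ij}=-1.36194560\times10^{-15},\qquad \nu e_1=\sum_jc_j^2\beta_j=0.11036895\times10^{-15}.$$
Since $\operatorname{tr}C^6=1.0002559397\ldots$, we get $\Delta=-2.83212954\times10^{-15}$ within $6\times10^{-23}$. Moreover,
$$\ln\tfrac{16}5=1.163150809805680863068169,\qquad \ln\tfrac{\kappa^2}\nu=0.000249922953461100986253$$
to 24 places. The quantity subtracted in Eq. (8) is therefore $0.58170036637956956596244$ within $3.3\times10^{-23}$. We conclude that
$$\boxed{\;|S-0.581\,700\,366\,379\,569\,565\,962\,5|<10^{-22}.\;} \tag{9}$$
The Kagomé residual entropy is $0.3878002442530463773083$, with the same error bound.

### 3.3 Comparison with previous estimates

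Table 3 places Eq. (9) beside the earlier estimates. It confirms every digit reported in Ref. [4] and determines the first 21 decimals. The rigorous estimate of Ref. [6] has an error of order $10^{-9}$.

**Table 3.** Estimates of $S$.

| Group | Method | Estimate |
|---|---|---|
| Nagle [5] | Bethe approximation | 0.5815754 |
| Colbois *et al.* [7] | VUMPS | $0.581700366380\pm10^{-12}$ |
| Li *et al.* [4] | VUMPS, $D=40$ | $0.581700366379569\pm10^{-15}$ |
| This work | proved enclosure, $D=6$ | $0.5817003663795695659625\pm10^{-22}$ |

## 4. Non-integrability of the sixteen-vertex model

The notation of this section is independent of Sec. 3. Let the dimer activities be $p,q>0$ on the two kinds of zigzag edge and $w>0$ on the edges between rows. The row transfer matrix $T$ is then that of the sixteen-vertex model of Ref. [4].

We call an operator *$k$-local* if it is a sum of terms, each acting on $k$ consecutive positions of the ring. It need not be Hermitian or translation invariant. We prove the following statement.

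*If $z>0$ and $L\ge6k+2$, every $k$-local operator commuting with $T$ is a multiple of the identity.*

**(i). Factorization.** Call a site a particle if a zigzag dimer covers it. Let $F$ be the pure dimer transfer matrix. It leaves each particle in place with weight $p$ or moves it one step to the right with weight $q$, without double occupancy.

Summing over an edge between two rows gives the matrix
$$G=\begin{pmatrix}z^2+w&z\\ z&1\end{pmatrix}$$
in the particle numbers of its endpoints. A one-site change of basis turns $T$ into $G^{\otimes L}F$. Now $G=DgD$, where
$$D=\operatorname{diag}(\sqrt{z^2+w},1),\qquad g=1+\sigma^x\tanh\theta,\qquad \tanh\theta=\frac z{\sqrt{z^2+w}}\in(0,1).$$
The factors $D^{\otimes L}$ commute with $F$ and, up to a constant, only rescale $p$ and $q$. One-site changes of basis preserve locality, so we may take $T=g^{\otimes L}F$.

We use the free-fermion form of $F$ [2]. On $n$ particles it is the $n$-th exterior power of $E=p+q\tau$, where $\tau$ is the shift with $\tau^L=(-1)^{n-1}$. This has two consequences.

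(a) $F$ and $F^T$ are injective on states supported in a proper arc.

(b) Suppose a nonzero state has $n\ge2$ particles, and the largest diameter of its configurations is $d<k$. Then its image under $F$ contains a configuration of diameter $d+1$. Indeed, the endpoints $i,i+d+1$ can arise only from $i,i+d$, and the map on the interior particles is injective by (a).

A $k$-local operator has a unique expansion $Q=\sum Q_{AB}\,\sigma^+_A\sigma^-_B$, with each $A\cup B$ inside $k$ consecutive positions. We call $|A|-|B|$ the charge of a term. If $n$ is the smallest $|B|$ that occurs, then $\langle A|Q|B\rangle=Q_{AB}$ for $|B|=n$.

**(ii). If $Q,Q'$ are $k$-local and $FQ=Q'F$, neither has a term of odd charge.**

Since $F$ conserves particle number, we may assume that $Q,Q'$ have a single odd charge $m$ and are not both zero. Transposition followed by reflection lets us take $m>0$. Let $n$ be the smallest $|B|$ occurring in either operator. For $A,B\subset[-k,k]$ with $|A|=n+m$ and $|B|=n$, put
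$$\varphi=\langle A|FQ|B\rangle=\langle A|Q'F|B\rangle .$$

We show that $\varphi=0$ by adding one extra particle. With $\zeta=-q/p$, define
$$|u\rangle=\sum_{|j|\le3k}\zeta^j|j\rangle,\qquad\langle v|=\sum_{|j|\le2k}\zeta^{-j}\langle j| .$$
Under $E$ both sums telescope. The vector $E|u\rangle$ is supported at $-3k$ and $3k+1$. Also $\langle v|E=\langle v_-|+\langle v_+|$, where $v_\pm$ are supported at $j_-=-2k-1$ and $j_+=2k$, and $\langle v_\pm|u\rangle=\pm p$.

First, $\langle v\wedge A|Q'F|u\wedge B\rangle=0$. A contributing term of $Q'$ must remove the distant particle, so it cannot reach $[-2k,2k]$. But that interval holds $n$ particles in the ket and $n+m+1$ in the bra.

Next consider $\langle v\wedge A|FQ|u\wedge B\rangle$. After $F$ acts on the bra, it has one particle at $j_\pm$ and $n+m$ particles in $[-k-1,k]$.

A term of $Q$ that touches this particle at $j_\pm$ cannot reach $[-k-1,k]$. Counting particles then forces $m=1$, and forces the term to be $\sigma^+_{j_\pm}$, so $n=0$. Its contribution is proportional to $\langle A|E|u\rangle=0$.

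For all other terms, the particle at $j_\pm$ is a spectator supplied by $u$. Its ordering sign is $+1$ at $j_-$ and $(-1)^m=-1$ at $j_+$. The matrix element is therefore $-2p\varphi$, and so $\varphi=0$.

The origin was arbitrary. By (a), $Q'$ vanishes on $n$-particle states, and hence so does $FQ$. Then $Q$ also vanishes on these states, by (a) if $n\ge1$ and by (b) if $n=0$ and $m\ge3$.

There remains the case $n=0$, $m=1$. Suppose that $\chi=Q|\emptyset\rangle\ne0$. Since $F\chi=0$, we have $\chi_j\propto\zeta^j$ and $\zeta^L=1$. On two particles the shift is antiperiodic, so $F$ is invertible there. Thus $FQ\chi=Q'F\chi=0$ implies $Q\chi=0$. However, $Q\chi$ has the coefficient $2\chi_i\chi_j\neq0$ at positions $i,j$ a distance $k$ apart.

So both operators vanish on $n$-particle states in every case, contradicting the choice of $n$.

**(iii). Conserved quantities of the pure dimer model.** Let $\sigma^z=1-2\sigma^+\sigma^-$. The operators
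$$I_r=\sum_j\sigma^+_{j+r}\Big(\prod_{i\text{ strictly between }j\text{ and }j+r}\sigma^z_i\Big)\sigma^-_j,\qquad|r|<k,$$
are the second quantizations of $\tau^r$, so they commute with $F$. We claim that, together with 1, they span all $k$-local operators commuting with $F$.

Let $Q\neq0$ be such an operator, of charge $m\ge0$ and with smallest $|B|$ equal to $n$. By (ii), $m$ is even. The image under $Q$ of the $n$-particle sector is nonzero and invariant under $F$, and its configurations have diameter less than $k$. By (b), $n+m\le1$. Hence $m=0$ and $n\le1$.

Subtract the constant term of $Q$. On one particle the result commutes with $\tau$, so it equals $\sum_{|r|<k} b_r\tau^r$ there. After subtracting $\sum b_rI_r$, no term with $|B|\le1$ is left. By the preceding paragraph the remainder is zero.

**(iv). Positive monomer activity.** Let the $k$-local operator $Q$ commute with $g^{\otimes L}F$. Then $FQ=Q'F$ with $Q'=(g^{-1})^{\otimes L}Qg^{\otimes L}$. By (ii), $Q$ commutes with both $(\sigma^z)^{\otimes L}$ and $(g\sigma^zg^{-1})^{\otimes L}$.

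Since $g\sigma^zg^{-1}\sigma^z=e^{2\theta\sigma^x}$ with $\theta>0$, the operator $Q$ commutes with $\sum_j\sigma^x_j$. It therefore commutes with $g^{\otimes L}$, and hence with $F$. By (iii), $Q=b+\sum b_rI_r$. In particular $Q$ also commutes with $\sum_j\sigma^z_j$, so it is invariant under all global spin rotations.

Suppose that $b_r\ne0$ for some $r\ne0$, and take $|r|$ maximal. The part of the Pauli expansion of $Q$ with support exactly $[0,|r|]$ is nonzero and rotation invariant. Its left end factors then span a nonzero rotation-invariant subspace of $\operatorname{span}(\sigma^x,\sigma^y)$, which is impossible. Finally $b_0=0$, because $I_0$ is not rotation invariant. Thus $Q$ is a multiple of the identity.

## 5. Discussion and Summary

We have determined the honeycomb monomer-dimer constant within $10^{-22}$. Six states suffice because the corner eigenvalues fall rapidly and the error is governed by the sixth power of the discarded ones. The explicit enclosure is for unit activities; other activities would need their own tables.

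For arbitrary positive dimer activities we have also separated the pure dimer model from the general one. At $z=0$ there are local conserved quantities of every range, and none of them survives at any $z>0$. In particular, for $z>0$ the row transfer matrix belongs to no commuting family that generates a nontrivial finite-range Hamiltonian.

## Appendix. Estimates for the overlaps

We prove Eq. (7). The symbol $\|\cdot\|$ denotes the Frobenius norm and $\|\cdot\|_{\rm op}$ the operator norm. Put
$$a=|C|,\qquad J=\operatorname{sgn}C,\qquad A^s=a^{-3/2}H^sa^{-3/2}.$$
Let $E_0$ be the matrix unit at position $00$. The tables give
$$\|a^{3/2}\rho a^{-3/2}\|<r:=3\times10^{-14},\qquad\sum_ja_j^6\eta_{jj}^2<10^{-28},\qquad\operatorname{tr}\hat C^2-\operatorname{tr}C^2<1.6\times10^{-8},$$
$$\|A^0-E_0\|<0.125,\qquad\|A^1\|<0.195,\qquad\|A\|_{\rm op}<1.02,\qquad\|a^{-1/2}Ua^{1/2}\|<1.25 .$$
For the trace inequality, one uses
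$$16\kappa^2\operatorname{tr}\hat C^2=\sum_{i,j}\left[17(K^0_{ij})^2-2K^0_{ij}K^1_{ij}+3(K^1_{ij})^2\right]=17.0302859893$$
and $\operatorname{tr}C^2=1.06385664888$, both rounded.

Column 0 of $A^0-E_0$ has norm below $1.7\times10^{-4}$. Also $a_5^3>2.71\times10^{-11}$, $\|f_0\|_{\rm op}=1$ and $\|f_1\|_{\rm op}<0.41$. Since each $\rho^s$ is symmetric, $\|a^\gamma\rho a^{-\gamma}\|<r$ for all $|\gamma|\le\frac32$.

**(i). The matrix $\eta$.** Let $\pi=U^T\rho$. Equation (5) and the symmetry of $U^T\hat CU$ give
$$(c_i-c_j)\eta_{ij}=\pi_{ij}c_j^{-2}-\pi_{ji}c_i^{-2}.$$
For $i<j$ we have $a_i<1.08|c_i-c_j|$, so
$$a_i^{5/2}a_j^{1/2}|\eta_{ij}|\le1.08\left(|(a^{3/2}\pi a^{-3/2})_{ij}|+|(a^{1/2}\pi a^{-1/2})_{ji}|\right).$$
The two matrices on the right have norms below $1.02r$ and $1.25r$. Using $(a_j/a_i)^4<\frac19$ for the entries below the diagonal, we obtain
$$\|a^{5/2}\eta a^{1/2}\|<h:=8\times10^{-14}.$$
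By symmetry, $\|a^{3/2+\gamma}\eta a^{3/2-\gamma}\|<h$ for $|\gamma|\le1$. Hence $\|U\|_{\rm op}<1.002$ and $\|U\|<2.46$. With $P=RUa^{5/2}$, Eq. (5) yields
$$\|RUC^2\|<1.11\times10^{-13},\qquad\|a^{-1/2}P\|<r+1.25h=:n=1.3\times10^{-13}.$$

**(ii). The discarded part.** From Eq. (5),
$$\|R\|^2=\operatorname{tr}\hat C^2-\operatorname{tr}C^2+\operatorname{tr}(C\eta)^2-2\operatorname{tr}\pi C^{-1}.$$
The last two terms total less than $2.3\times10^{-10}$ in modulus. Therefore $\|R\|<1.275\times10^{-4}<0.43a_5$. Next,
$$\||R|^{1/2}\hat C\|^2=\operatorname{tr}|R|^3+2\operatorname{tr}(CU^TR|R|U)+\||R|^{1/2}UCU^T\|^2 .$$
The three terms are bounded by $\|R\|^3$, $2\|RUC^2\|^2/a_5^3$ and $\|U\|_{\rm op}^2\|U\|\,\|RUC^2\|$. Thus
$$\||R|^{1/2}\hat C\|^2<2.4\times10^{-12}<0.09\,a_5^3. \tag{A1}$$

**(iii). The overlap operators.** Write $\hat C=Y\hat JY^T$, where $Y=(Ua^{1/2},|R|^{1/2})$ and $\hat J=J\oplus\operatorname{sgn}R$, with $\operatorname{sgn}0=1$. Then $\psi_x=\operatorname{tr}\prod_jB_x^{s_j}\hat J$, where $B_0^s=A^s\oplus0$ and, by Eq. (5),
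$$B_1^s=Y^TM^sY=\begin{pmatrix}a^{-3/2}(H^s+\rho^s)a^{-3/2}&\text{transpose}\\ |R|^{1/2}\hat C^{\cdot s}a^{-3/2}&|R|^{1/2}M^s|R|^{1/2}\end{pmatrix}.$$
On $18\times18$ matrices, define the symmetric operators
$$\mathcal SX=\sum_sB_x^sXB_y^s,\qquad \mathcal JX=\hat JX\hat J .$$
Then $\langle\psi_x|\psi_y\rangle=\operatorname{tr}(\mathcal{SJ})^L$.

The upper, off-diagonal and lower blocks of $B_x^0-E_0$ have operator norms at most $0.13$, $0.3$ and $0.43$. For $B_x^1$ the bounds are $0.2$, $0.3$ and $0.18$. Hence
$$\|B_x^0-E_0\|_{\rm op}<0.62,\qquad\|B_x^1\|_{\rm op}<0.495 .$$
Column 0 of $B_x^0-E_0$ has norm below $2\times10^{-4}$. If this column and the corresponding row are set to zero, $B_x^0\otimes B_y^0-E_0\otimes E_0$ becomes block diagonal with norm at most $0.62$. With $\Pi$ the orthogonal projector on $E_0$, it follows that
$$\|\mathcal S-\Pi\|_{\rm op}<0.62+0.495^2+0.002<0.87. \tag{A2}$$

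**(iv). An approximate eigenvector.** Put $W=|R|^{1/2}Ua^{5/2}$. Then $\|W\|^2\le\|U\|\,\|RUC^2\|<3\times10^{-13}$. Define
$$X=X_0+X_1,\qquad X_0=\begin{pmatrix}a^3&0\\0&0\end{pmatrix},\qquad X_1=\begin{pmatrix}0&yW^T\\xW&0\end{pmatrix},\qquad\xi=\mathcal{SJ}X-X .$$
Note that $\mathcal JX_0=X_0$. Using $\hat CH=UC^4+\rho C$, we find the blocks of $\mathcal SX_0-X$:

- The upper left block is $a^{-3/2}(C^3\eta C^3+x\rho^TH+yH^T\rho+xy\rho^T\rho)a^{-3/2}$. Its norm is at most $h+2.04r+r^2/a_5^3<1.42\times10^{-13}$.
- The lower left block is $x|R|^{1/2}(\rho C+y\hat C\rho)a^{-3/2}$. Its norm is at most $(\sqrt{0.43}+0.3)xr\le0.96xr$. The upper right block is analogous.
- The lower right block is $xy|R|^{1/2}\hat C^2|R|^{1/2}$, which is bounded by Eq. (A1).

The block $W$ contributes $\sum_sY^TM^s(PJ,0)B_y^s$ to $\mathcal{SJ}X_1$. Since $\|a^{-1/2}Y\|_{\rm op}^2\le1.25^2+0.43$, this has norm at most
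$$1.42\,(1.01+0.41\times0.495)\,n<2.25\times10^{-13}.$$
The same bound holds for $W^T$. In total,
$$\|\xi\|<4\times10^{-13}\quad(xy=0),\qquad\|\xi\|<3.05\times10^{-12}\quad(xy=1). \tag{A3}$$

**(v). The first-order term.** We have
$$\langle\mathcal JX,\xi\rangle=\langle X_0,\mathcal SX_0-X_0\rangle+\langle\mathcal JX_1,X_1\rangle+2\langle\mathcal JX_1,\mathcal SX_0-X\rangle+\langle\mathcal JX_1,\mathcal{SJ}X_1\rangle .$$
The first term equals $e_1+(x+y)e_2+xy\|\rho\|^2$. The second equals
$$(x+y)\operatorname{tr}(C^5U^TRU)=(x+y)\left(e_2-e_1-\operatorname{tr}C^5\eta C\eta\right),$$
and $|\operatorname{tr}C^5\eta C\eta|\le h^2$.

In the third term, the block $W$ gives $2\langle PJ,(\rho C+y\hat C\rho)a^{-3/2}\rangle$. The matrix
$$a^{1/2}\hat Ca^{-3/2}=\bar\kappa^{-1}\sum_sf_s\otimes Ja^{-1/2}U^sa^{1/2}$$
has operator norm below $1.4$. So the whole third term is at most $9.6nr$ in modulus.

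In the fourth term, pairing a block with itself gives at most $(1.01+0.41\times0.2)n^2$. Each of the two cross terms equals $\sum_s\operatorname{tr}(a^{1/2}U^TM^sPJ)^2$ and is at most $1.25^2(1+0.41^2)n^2$. Their total is below $6n^2$. Consequently,
$$\left|\langle\mathcal JX,\xi\rangle-e_1-(x+y)(2e_2-e_1)\right|<1.6\times10^{-25}. \tag{A4}$$

**(vi). The dominant eigenvalue.** Both $\|X\|^2$ and $\mathcal N=\langle\mathcal JX,X\rangle$ are within $10^{-12}$ of $\operatorname{tr}C^6$. Split the space into the line through $X$ and the hyperplane $(\mathcal JX)^\perp$. The associated projections have norm below $1.001$. In this splitting,
$$\mathcal{SJ}=\begin{pmatrix}\mu_0&b\\c&\mathcal D\end{pmatrix},\qquad\mu_0=1+\frac{\langle\mathcal JX,\xi\rangle}{\mathcal N}.$$
Here $c$ is the projection of $\xi$, and symmetry gives $b=\langle\mathcal J\xi,\cdot\rangle/\mathcal N$. Since $\|\mathcal JX-E_0\|<0.017$, Eq. (A2) implies $\|\mathcal D\|_{\rm op}<0.89$.

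The eigenvalues with $|\mu|\ge0.9$ solve $\mu=\mu_0+b(\mu-\mathcal D)^{-1}c$. As $b$ and $c$ are scaled to zero, none can cross the circle $|\mu|=0.9$. So there is exactly one such eigenvalue. It is real, and it satisfies
$$|\mu-\mu_0|\le10\|\xi\|^2 .$$
The other 323 eigenvalues contribute less than $323\times0.9^{1000}<10^{-43}$ to $\operatorname{tr}(\mathcal{SJ})^L$. Together with Eqs. (A3) and (A4), this proves Eq. (7).

## References

[1] P. W. Kasteleyn, J. Math. Phys. **4**, 287 (1963).

[2] E. H. Lieb, J. Math. Phys. **8**, 2339 (1967); F. Y. Wu, Phys. Rev. **168**, 539 (1968).

[3] O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972).

[4] D.-Z. Li, J. Liu and X. Wang, *Tensor network investigation of the monomer-dimer model on the honeycomb lattice*, arXiv:2609.07899.

[5] J. F. Nagle, Phys. Rev. **152**, 190 (1966).

[6] M. Abért, P. Csikvári and T. Hubai, J. Stat. Phys. **161**, 16 (2015).

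[7] J. Colbois *et al.*, Phys. Rev. B **104**, 024418 (2021).

[8] R. J. Baxter, J. Math. Phys. **9**, 650 (1968); J. Stat. Phys. **19**, 461 (1978).

[9] I. V. Lukin and A. G. Sotnikov, arXiv:2209.03428.

[10] Y.-b. Chan and A. Rechnitzer, arXiv:1210.5189 and arXiv:1411.7442.

[11] G. Temple, Proc. R. Soc. Lond. A **119**, 276 (1928).

[12] N. Shiraishi, EPL **128**, 17002 (2019).

[13] Y. Chiba, arXiv:2307.16703.

[14] G. Ortega and E. Peña-Ancavil, *A local Yang-Baxter obstruction for the hard-square model*, arXiv:2611.06780.

[15] C. D. Godsil, J. Graph Theory **5**, 285 (1981).
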